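\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}\newcommand{\K}{\mathbb K}\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}\newcommand{\I}{\mathcal I}\newcommand{\W}{\mathcal W}
\newcommand{\Zi}{\mathcal Z_\infty}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fl}{\mathfrak l}
\newcommand{\bm}{\mathbf m}\newcommand{\bh}{\mathbf h}
\newcommand{\nn}[1]{\lvert\!|\!|#1|\!|\!\rvert}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomial recurrence with a non-commuting transformation]{Polynomial multiple recurrence with a non-commuting deterministic transformation}
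\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all families of polynomial iterates of a $\Z^D$-action to which the linear iterates of an unrelated zero entropy transformation can be adjoined without destroying mean convergence or, when that transformation is mixing, multiple recurrence. They are the families in which no iterate has a linear part. For these families the polynomial Szemer\'edi theorem thus holds with an additional non-commuting term. The main tool is a concatenation theorem for actions of nilpotent groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $(S^v)_{v\in\Z^D}$ be a measure preserving action on a standard probability space $(X,\mathcal B,\mu)$, and let $p_1,\ldots,p_\ell:\Z\to\Z^D$ be polynomials with integer coefficients which vanish at the origin. Extending the multiple recurrence theorem of Furstenberg and Katznelson \cite{FuK}, Bergelson and Leibman \cite{BL96} proved that every set $A$ of positive measure satisfies
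\begin{equation}\label{eq:BL}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\big(A\cap S^{-p_1(n)}A\cap\dots\cap S^{-p_\ell(n)}A\big)>0.
\end{equation}
Walsh \cite{Wa} proved that the corresponding ergodic averages converge in $L^2$. Both results hold in nilpotent groups \cite{Le98,Wa}, and both fail in some solvable groups \cite{BL02}. Frantzikinakis and Host found a situation in which an entropy assumption takes the place of all algebraic relations.

\begin{thm*}[{\cite[Theorems 1.1 and 1.3]{FH}}]
Let $T,S$ be measure preserving transformations of $(X,\mathcal B,\mu)$, with $T$ of zero entropy, and let $p\in\Z[n]$ have degree at least $2$. For bounded $f,g$ the averages of $f(T^nx)g(S^{p(n)}x)$ converge in $L^2$. If $p(0)=0$ and $\mu(A)>0$, then $\mu(A\cap T^{-n}A\cap S^{-p(n)}A)>0$ for some $n\in\N$.
\end{thm*}

The entropy assumption cannot be dropped \cite[Proposition 1.4]{FH}. It is also essential that exactly one of the two iterates is linear. Austin \cite{Au} showed that convergence can fail for the iterates $n,n$, and Kosloff and Sanadhya obtained the following counterexamples to recurrence.

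\begin{thm*}[{\cite[Theorems 1.1 and 1.2]{KS}}]
Let $p,q$ be injective integer polynomials vanishing at the origin, both linear or both nonlinear. There are mixing zero entropy transformations $T,S$ and a set $A$ of positive measure such that $A\cap T^{-p(n)}A\cap S^{-q(n)}A=\emptyset$ for all $n\in\N$.
\end{thm*}

These results describe double recurrence. It is natural to ask whether the single term $S^{p(n)}$ can be replaced by a full polynomial pattern as in \eqref{eq:BL}. The argument of \cite{FH} starts from the fact that the function $g$ is controlled by its Host--Kra seminorms. The same control is available for several powers of one transformation, and in that case convergence was proved by Huang, Shao and Ye \cite{HSY}. It is also available for commuting transformations along pairwise independent polynomials, by work of Frantzikinakis and Kuca \cite{FK}. It is false for a pattern such as $S_1^{n^2},S_2^{n^2},S_3^{n^2}$, where functions invariant under $S_iS_j^{-1}$ can cancel each other however uniform they are. In this paper we treat all patterns.

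Call a polynomial $p(n)=\sum_ic_in^i$, with $c_i\in\Z^D$, \textbf{purely nonlinear} if there is no homomorphism $\chi:\Z^D\to\Z$ for which $\chi\circ p$ has degree exactly one. Equivalently, $c_1$ lies in the rational span of $c_2,c_3,\ldots$. This covers all polynomials $q(n)v$ with $\deg q\ge2$, and all polynomials divisible by $n^2$. We write $\Zi(T)$ for the join of the Host--Kra factors of $T$.

\begin{thm}\label{thm:conv}
Let $p_1,\ldots,p_\ell$ be purely nonlinear and let $S$ be a measure preserving action of $\Z^D$ on $(X,\mathcal B,\mu)$. Let $T_1,\ldots,T_r$ be zero entropy transformations of the same space which generate a nilpotent group. Then for all $f_i,g_j\in L^\infty(\mu)$ the averages
\begin{equation}\label{eq:avg}
\frac1N\sum_{n=1}^N\ \prod_{i=1}^rf_i(T_i^nx)\prod_{j=1}^\ell g_j(S^{p_j(n)}x)
\end{equation}
converge in $L^2(\mu)$. If $r=1$ and $\E(f_1\mid\Zi(T_1))=0$, the limit is zero.
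\end{thm}

No relation between the $T_i$ and $S$ is assumed, and the polynomials may be dependent or equal.

\begin{thm}\label{thm:rec}
Let $p_1,\ldots,p_\ell$ be purely nonlinear and vanish at the origin, and let $S$ be as above. Let $T$ be a zero entropy transformation which is weakly mixing, or more generally for which $\Zi(T)$ has discrete spectrum. Then for every $A$ with $\mu(A)>0$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu\big(A\cap T^{-n}A\cap S^{-p_1(n)}A\cap\dots\cap S^{-p_\ell(n)}A\big)>0 .
\]
\end{thm}

Together with the counterexamples above, this gives a complete classification.

\begin{cor}\label{cor:class}
For polynomials $p_1,\ldots,p_\ell:\Z\to\Z^D$ vanishing at the origin, the following are equivalent.
\begin{enumerate}
\item[(a)] Every $p_j$ is purely nonlinear.
\item[(b)] The averages \eqref{eq:avg} with $r=1$ converge in $L^2$ for every action $S$, every zero entropy $T_1$ and all bounded functions.
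\item[(c)] For every action $S$, every mixing zero entropy $T$ and every $A$ of positive measure, there is $n\in\N$ with $\mu(A\cap T^{-n}A\cap\bigcap_jS^{-p_j(n)}A)>0$.
\end{enumerate}
\end{cor}

In combinatorial terms, the absence of commutativity means that the parameter of a polynomial configuration can be restricted in a way that depends arbitrarily on its base point.

\begin{cor}\label{cor:comb}
Let $w\in\{0,1\}^\Z$ have a uniquely ergodic orbit closure, whose invariant measure is weakly mixing, has zero entropy and gives positive frequency to the symbol $1$ (for example, a Chacon sequence). Let $p_1,\ldots,p_\ell$ be as in Theorem \ref{thm:rec}, let $E\subset\Z^D$ have positive upper density, and let $\phi:\Z^D\to\Z$ be any function. Then there are $v\in E$ and $n\in\N$ such that $v+p_j(n)\in E$ for all $j$ and $w(n+\phi(v))=1$.
\end{cor}

All of these results come from one structure theorem. Choose $x$ according to $\mu$ and $n$ uniformly in $[N]=\{1,\ldots,N\}$. By Walsh's theorem, the law of
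\[
\big(x,S^{p_1(n+h)}x,\ldots,S^{p_\ell(n+h)}x\big)_{h\in\Z}
\]
converges to a shift invariant measure on $(X^{\ell+1})^\Z$. Denote the resulting system by $\mathcal P$.

\begin{thm}\label{thm:pinsker}
If $p_1,\ldots,p_\ell$ are purely nonlinear, then the Pinsker factor of $\mathcal P$ equals $\Zi(\mathcal P)$.
\end{thm}

For powers of a single transformation this is contained in \cite{HSY}. In general the coordinates of $\mathcal P$ at a given time are far from independent over a nilfactor, and we do not describe their joint law. We use instead that $\mathcal P$ is a factor of a system on which a non-abelian nilpotent group acts, and apply the following result. Here $\I(g)$ is the $\sigma$-algebra of $g$-invariant sets, and a subgroup $H$ is \textbf{isolated} if $g^q\in H$ with $q\neq0$ implies $g\in H$. The box seminorms are recalled in Section \ref{sec:prelim}.

\begin{thm}\label{thm:concat}
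Let a finitely generated torsion-free nilpotent group $\Gamma$ act on a standard probability space $Y$, and let $u_1,\ldots,u_k\in\Gamma$ commute. Let $F\in L^\infty(Y)$ be nonzero. Suppose that for every isolated subgroup $H$ containing none of the $u_i$, the function $F$ is measurable with respect to $\bigvee_{g\in\Gamma\setminus H}\I(g)$. Then $\nn{F}_{u_1^{\times s},\ldots,u_k^{\times s}}>0$ for some $s$.
\end{thm}

This is a non-commutative relative of the concatenation theorems of Tao and Ziegler \cite{TZ}, which concern abelian groups. For other recent structural results on nilpotent actions, in step two, see \cite{KKS}.

Two questions are not settled here. We do not know whether Theorem \ref{thm:rec} holds for every zero entropy $T$, as it does for $\ell=D=1$ by \cite{FH}. We also do not prove almost everywhere convergence, which is conjectured in \cite{FH} for $r=\ell=D=1$.

\subsection{Structure of the paper}
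In Section \ref{sec:prelim} we associate with a nilpotent action a limit system on which the group of all polynomial maps acts. Theorem \ref{thm:concat} is proved in Section \ref{sec:concat}. There we use towers of primitive extensions, as in \cite{FuK,Le98}, and an induction of PET type \cite{Be,Wa}. The new point is to build the tower in the limit system, where exponents are polynomials rather than integers. Such a tower detects Host--Kra structure and not merely distality. Theorem \ref{thm:pinsker} is deduced in Section \ref{sec:pinsker}, by removing unwanted directions from a box seminorm in the spirit of the seminorm smoothing of \cite{FK}. In Section \ref{sec:main} we prove the remaining results, using the Pinsker factor as in \cite{FH}. The appendix contains a lemma on dual functions.

\section{Seminorms and limit systems}\label{sec:prelim}

All transformations are invertible and measure preserving. We write $\Delta_wF=F\cdot\overline{F\circ w}$. For commuting $w_1,\ldots,w_k$ and bounded $F$, the box seminorm is defined by
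\[
\nn{F}_{w_1,\ldots,w_k}^{2^k}=\lim_{H\to\infty}\frac1{H^k}\sum_{\bh\in[H]^k}\int\Delta_{w_1^{h_1}}\cdots\Delta_{w_k^{h_k}}F .
\]
The symbol $w^{\times s}$ stands for $w$ repeated $s$ times. The seminorm does not depend on the order of the list, does not decrease when the list is extended, and is invariant under transformations commuting with all the $w_i$. For $k\ge2$, its vanishing is unaffected if the $w_i$ are replaced by nonzero powers. See \cite{Ho} and \cite[Section 3]{FK}. Moreover $\nn F_w=\|\E(F\mid\I(w))\|_2$, and $\E(F\mid\Zi(w))=0$ if and only if $\nn F_{w^{\times s}}=0$ for all $s$.

Let $\Pi$ denote the Pinsker factor. We use the following standard facts about a system $(Y,\sigma)$, which need not be ergodic; see \cite{HK} and \cite[Sections 2.4 and 2.6]{FH}.
\begin{enumerate}
\item[(F1)] $\I(\sigma)\subset\Zi(Y)\subset\Pi(Y)$.
\item[(F2)] If $Y'$ is a factor of $Y$ and $F\in L^2(Y')$, then $\E(F\mid\Pi(Y))=\E(F\mid\Pi(Y'))$, and likewise for $\Zi$.
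\item[(F3)] If the translates of a $\sigma$-algebra $\mathcal A$ generate $Y$, then $\Pi(Y)\subset\bigcap_H\bigvee_{h\ge H}\sigma^{-h}\mathcal A$.
\end{enumerate}

\subsection{The limit system}
Let a finitely generated torsion-free nilpotent group $G$, with rational Lie algebra $\fg$, act on $(X,\mu)$. Put $\A=\Z[m_0,m_1,\ldots]$. Let $\G$ be the set of $G$-valued functions $\gamma(\bm)$ of integer variables $m_0,m_1,\ldots$ such that $\log\gamma$ is a polynomial. It is a countable nilpotent group under pointwise multiplication.

By Walsh's theorem \cite[Theorem 5.1]{Wa}, for $\gamma_i\in\G$ and bounded $f_i$, the averages of $\prod_if_i(\gamma_i(\bm)x)$ converge in $L^2$ along every F\o lner sequence in the variables that occur. The limit does not depend on the sequence, and we denote it by $\E_\bm$. Taking products of F\o lner sets of very different sizes, we see that
\begin{equation}\label{eq:fubini}
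\text{$\E_\bm$ may be computed as an iterated limit, in any order of the variables.}
\end{equation}

Let $\widetilde X=X^\G$. We write $f(\gamma x)$ for the function $y\mapsto f(y_\gamma)$ on $\widetilde X$, and call finite products of such functions, with $f$ bounded, \textbf{monomials}. Give $\widetilde X$ the measure determined by
\begin{equation}\label{eq:measure}
\int_{\widetilde X}\prod_if_i(\gamma_ix)=\E_\bm\int_X\prod_if_i(\gamma_i(\bm)x)\,d\mu(x).
\end{equation}
It is helpful to think of a point of $\widetilde X$ as a pair $(x,\bm)$. There are two kinds of measure preserving transformations of $\widetilde X$.
\begin{itemize}
\item Each $\eta\in\G$ acts by $f(\gamma x)\circ\eta=f(\gamma\eta x)$. If $f$ is invariant under $g\in G$, then $f(x)$ is invariant under $g^a$ for all $a\in\A$.
\item If $a\in\A$ does not involve $m_i$, then the substitution $m_i\mapsto m_i+a$ acts on monomials. It preserves \eqref{eq:measure}, as one sees by averaging over $m_i$ first.
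\end{itemize}
We write $n$ for $m_0$ and $\sigma^a$ for the substitution $n\mapsto n+a$. Let $\widetilde X_t$ be the factor generated by the monomials in the variables $n,m_1,\ldots,m_t$.

\begin{lemma}\label{lem:new}
Let $G=\Z^D$ act by $S$, and let $F\in L^\infty(\widetilde X_t)$.
\begin{enumerate}
\item[(a)] If each of $w_1,\ldots,w_k$ is $\sigma$ or some $S^v$ with $v\in\Z^D$, then
\[
\nn F_{w_1,\ldots,w_k}^{2^k}=\int\Delta_{w_1^{m_{t+1}}}\cdots\Delta_{w_k^{m_{t+k}}}F .
\]
\item[(b)] If $F$ is invariant under $S^v$, then it is invariant under $S^{av}$ for every $a\in\Z[n,m_1,\ldots,m_t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For linear combinations of monomials, (a) follows from \eqref{eq:fubini}. The general case follows since both sides are continuous on $L^{2^k}$.

For (b), put $m=m_{t+1}$. By (a), $\int\Delta_{S^{mv}}F=\|F\|_2^2$, so $F\circ S^{mv}=F$. The substitution $m\mapsto m+a$ fixes $F$, hence also $F\circ S^{(m+a)v}=F$.
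\end{proof}

We will also use the following seminorm estimate of Donoso, Ferr\'e Moragues, Koutsogiannis and Sun. Their theorem gives control by the subgroups generated by the top degree coefficients of the differences $q_0-q_i$. We state the special case that we need, using the properties of box seminorms listed above.

\begin{thm}[{\cite[Theorem 2.5]{DFKS}}]\label{thm:DFKS}
Let $w_1,\ldots,w_k$ commute, and write $w^v=\prod_iw_i^{v_i}$. Let $q_0,\ldots,q_e:\Z^L\to\Z^k$ be polynomials, with $e\ge1$. Suppose that for $i\ne i'$ the difference $q_i-q_{i'}$ is nonconstant, and all its coefficients of top degree are multiples of a single standard basis vector. If the $F_i$ are bounded and $\E_\bm\int\prod_iF_i\circ w^{q_i(\bm)}\neq0$, then $\nn{F_0}_{w_1^{\times s},\ldots,w_k^{\times s}}>0$ for some $s$.
\end{thm}

\section{Proof of Theorem \ref{thm:concat}}\label{sec:concat}

Throughout this section $\widetilde Y$ is the limit system of the action of $\Gamma$ on $Y$, and $\G$ is the corresponding group of polynomial maps. Let $\K$ be the field of fractions of $\A$, and let $\fl=\fg\otimes\K$, where $\fg$ is the rational Lie algebra of $\Gamma$. Thus $\G\subset\exp\fl$. All subalgebras are taken over $\K$.

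\subsection{Invariance along a subalgebra}
A function on a $\G$-system is \textbf{invariant along} $\xi\in\fl$ if, for some nonzero $q\in\A$, all the elements $e^{a\xi}$ with $a\in q\A$ belong to $\G$ and fix it. It is invariant along a subalgebra if it is invariant along each of its elements.

\begin{lemma}\label{lem:lie}
The set of $\xi$ along which a function $F$ is invariant is a subalgebra. If $M$ is a finitely generated $\A$-submodule of it, then $\exp(qM)$ is contained in $\G$ and fixes $F$ for some $q\ne0$.
\end{lemma}

\begin{proof}
Suppose that the groups $\exp(\A\xi_i)$ fix $F$, and let $\zeta_1,\ldots,\zeta_e$ lie in the subalgebra generated by the $\xi_i$. There is an identity
\[
\exp(z_1\zeta_1+\dots+z_e\zeta_e)=\prod_j\exp\big(P_j(\mathbf z)\xi_{i_j}\big),\qquad P_j\in\K[\mathbf z],\quad P_j(0)\in\Z .
\]
Indeed, work down the lower central series of that subalgebra. By the Baker--Campbell--Hausdorff formula, the error at each stage can be corrected, modulo the next term of the series, by iterated commutators of the form $[\exp(Q(\mathbf z)\xi_{i_1}),[\exp\xi_{i_2},\ldots]]$ with $Q(0)=0$. If $q$ is a common denominator of the $P_j$, then $P_j(\mathbf z)\in\A$ for $\mathbf z\in q\A^e$. Both assertions follow.
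\end{proof}

We write $\E_{a\in q\A}$ for the limit along a F\o lner sequence of the additive group $q\A$. Finite sets, and the set of polynomials of degree at most a given bound, have density zero in $q\A$. Suppose that $F$ is invariant along $\xi$, with $q$ as in the definition. The mean ergodic theorem gives
\begin{equation}\label{eq:elim}
\int F\Psi\ne0\quad\Longrightarrow\quad\E_{a\in q\A}\int\Delta_{e^{a\xi}}\Psi>0,
\end{equation}
since the right hand side is the squared norm of the invariant part of $\Psi$. Repeated use of \eqref{eq:elim} leads to the following game.

\begin{lemma}\label{lem:game}
Let $\Xi\subset\fl$ be finite. In one move we choose $\xi\in\Xi$, an opponent chooses $a\in\K$, and $\Xi$ is replaced by $\Xi_0\cup\Ad(e^{a\xi})\Xi_0$, where $\Xi_0=\Xi\setminus\{\xi\}$. We can always reach the empty set in finitely many moves.
\end{lemma}

\begin{proof}
Let $\fl=\fl^1\supset\fl^2\supset\cdots$ be the lower central series. We show by downward induction on $j$ that a set contained in one coset of $\fl^j$ can be emptied. If $\fl^j=0$, one move suffices. In general $[\xi,\xi']\in\fl^{j+1}$ for all $\xi,\xi'$ in the coset, so no move carries a vector out of its coset modulo $\fl^{j+1}$. Only finitely many of these smaller cosets meet $\Xi$, and by the induction hypothesis we can empty them one after another.
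\end{proof}

\subsection{Primitive extensions}
Let $\W$ be a proper $\G$-invariant sub-$\sigma$-algebra of $\widetilde Y$. Let $(\mu_w)$ be the disintegration over $\W$, and let $Z=\widetilde Y\times_\W\widetilde Y$ be the relatively independent product, with the diagonal action. Let $\rho\ge0$ be the largest dimension of a subalgebra along which some function in $L^\infty(Z)\setminus L^\infty(\W)$ is invariant.

For $K\in L^\infty(Z)$ and $\varphi\in L^\infty(\widetilde Y)$ put $K*\varphi(y)=\int K(y,y')\varphi(y')\,d\mu_w(y')$, where $y$ lies over $w$. Let $\W^+$ be generated by $\W$ and all the functions $K*\varphi$ with $K$ invariant along some subalgebra of dimension $\rho$. This $\sigma$-algebra is $\G$-invariant. It is strictly larger than $\W$: if all the functions $K*\varphi$ are $\W$-measurable, both for $K$ and for its transpose, then so is $K$.

We note that
\begin{equation}\label{eq:wm}
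\parbox{0.85\textwidth}{a bounded function on $Z\times_\W Z$ which is invariant along a subalgebra of dimension $\rho+1$ is $\W$-measurable.}
\end{equation}
Indeed, let $L\le\G$ be its stabilizer. By the maximality of $\rho$, all $L$-invariant functions on $Z$ are $\W$-measurable. In other words, $\widetilde Y$ is a relatively weakly mixing extension of $\W$ for the amenable group $L$. This property passes to relatively independent products; see \cite[Chapter 6]{Fu}.

\begin{lemma}\label{lem:indep}
Let $\fh$ be a subalgebra of dimension $\rho$. Let $U\in L^\infty(Z)$ be invariant along $\fh$, with $\E(U\mid\W)=0$, and let $\psi\in L^\infty(\W)$. Let $\Xi\subset\fl\setminus\fh$ be finite, and for each $\xi\in\Xi$ let $F_\xi\in L^\infty(Z)$ be invariant along $\xi$. Then
\[
\int U\psi\prod_{\xi\in\Xi}F_\xi=0 .
\]
\end{lemma}

\begin{proof}
Call $\Xi$ \emph{bad} if the conclusion fails for some $U$, $\psi$ and $(F_\xi)$. The empty set is not bad. Let $\Xi$ be bad, let $\xi\in\Xi$, and put $\Xi_0=\Xi\setminus\{\xi\}$. We claim that for some $a$ there is a bad set of the form
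\begin{equation}\label{eq:move}
\Xi_0\cup\Ad(e^{-a\xi})\Xi_0\cup\Theta,\qquad\text{with }\Theta\subset\Ad(e^{-a\xi})\fh .
\end{equation}

Put $\Psi=\psi\prod_{\xi'\in\Xi_0}F_{\xi'}$ and abbreviate $\Delta_a=\Delta_{e^{a\xi}}$. By \eqref{eq:elim},
\begin{equation}\label{eq:pos}
\E_{a\in q\A}\int\Delta_aU\cdot\Delta_a\Psi>0 .
\end{equation}
The function $\Delta_a\Psi$ is a product of a $\W$-measurable function and of functions invariant along the vectors of $\Xi_0\cup\Ad(e^{-a\xi})\Xi_0$. Functions with the same vector are multiplied together. For all but finitely many $a$ these vectors lie outside $\fh$, since they depend polynomially on $a$ and lie outside $\fh$ at $a=0$.

Suppose first that $\xi$ does not normalize $\fh$. Choose $\zeta\in\fh$ with $[\xi,\zeta]\notin\fh$. Then $U\circ e^{a\xi}$ is invariant along $\Ad(e^{-a\xi})\zeta$, which lies outside $\fh$ for all but finitely many $a$. Take this vector as the only element of $\Theta$. The claim follows from \eqref{eq:pos}, with the same $U$.

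Suppose now that $\xi$ normalizes $\fh$. Given $\zeta\in\fh$, apply Lemma \ref{lem:lie} to the $\A$-module generated by the vectors $(\ad\xi)^i\zeta/i!$. We get $q'\ne0$ such that $\exp(q'\A\zeta)$ fixes $U\circ e^{a\xi}$ for every $a\in q\A$. Let $P$ be the projection onto the $\exp(q\A\xi)$-invariant functions on $Z\times_\W Z$. It follows that $\Delta_aU$ and $P(U\otimes\overline U)$ are invariant along $\fh$. The latter function is then invariant along $\fh+\K\xi$, so it is $\W$-measurable by \eqref{eq:wm}. Since $\E(U\otimes\overline U\mid\W)=0$, it vanishes. Therefore
\[
\E_{a\in q\A}\|\E(\Delta_aU\mid\W)\|_2^2=\|P(U\otimes\overline U)\|_2^2=0 .
\]
Hence \eqref{eq:pos} remains true with $\Delta_aU-\E(\Delta_aU\mid\W)$ in place of $\Delta_aU$. Using this function as the new $U$ proves the claim, with $\Theta=\emptyset$.

Since $\fl$ is nilpotent, there is a chain $\fl=\fl_0\supset\fl_1\supset\dots\supset\fl_e=\fh$ in which each term is an ideal of the preceding one. Suppose that a bad set $\Xi$ is contained in $\fl_i$ with $i<e$, and apply \eqref{eq:move} with $\xi\in\Xi\setminus\fl_{i+1}$. The map $\Ad(e^{-a\xi})$ preserves $\fl_i$ and $\fl_{i+1}$, and $\Theta\subset\fl_{i+1}$. So the effect on $\Xi\setminus\fl_{i+1}$ is a move in the game of Lemma \ref{lem:game}, and after finitely many moves we reach a bad set contained in $\fl_{i+1}$. Eventually we reach a bad set contained in $\fh$. Such a set is empty, which is a contradiction.
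\end{proof}

\subsection{Descent along the tower}
Put $\xi_i=\log u_i$. Call $F\in L^\infty(\widetilde Y)$ \textbf{good} if the following holds: for every subalgebra $\fh$ containing none of the $\xi_i$, the function $F$ is measurable with respect to the $\sigma$-algebra generated by the bounded functions which are invariant along some vector outside $\fh$.

The function $F$ of Theorem \ref{thm:concat} is good, because $\Gamma\cap\exp\fh$ is an isolated subgroup. Good functions form an algebra closed under complex conjugation. This algebra is invariant under each $u_i^a$ with $a\in\A$. Indeed, $\Ad(u_i^a)$ fixes all the $\xi_j$, so it permutes the subalgebras which contain none of them.

Call $F$ \textbf{detectable} if for every $d\ge0$ there are $s\ge0$, indices $i_1,\ldots,i_s$ and polynomials $a_1,\ldots,a_s\in\A$ with $d<\deg a_1<\dots<\deg a_s$ such that
\begin{equation}\label{eq:detect}
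\int\Delta_{u_{i_s}^{a_s}}\cdots\Delta_{u_{i_1}^{a_1}}F\ne0 .
\end{equation}

\begin{prop}\label{prop:detect}
Every nonzero good function is detectable.
\end{prop}

\begin{proof}
Let $\W_0$ be trivial, put $\W_{\alpha+1}=\W_\alpha^+$, and take joins at limit ordinals. By separability, this sequence reaches the full $\sigma$-algebra. We prove by transfinite induction that a good function $F$ with $\E(F\mid\W_\alpha)\ne0$ is detectable. For $\alpha=0$ take $s=0$. At limit ordinals use martingale convergence.

Suppose that the assertion holds for $\W=\W_\alpha$ and that $\E(F\mid\W^+)\neq0$. Then $\int F\psi\prod_jK_j*\varphi_j\ne0$ for some $\psi\in L^\infty(\W)$, some bounded $\varphi_j$, and some kernels $K_j$ invariant along subalgebras $\fh_j$ of dimension $\rho$. Hence the function
\[
(w,y_1,y_2,\ldots)\mapsto\int F(y)\prod_jK_j(y,y_j)\,d\mu_w(y)
\]
is not almost everywhere zero. Its squared $L^2$ norm equals $\int_Z\Phi\prod_jU_j$, where
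\[
\Phi=F\otimes\overline F,\qquad U_j(y,y')=\int K_j(y,y'')\overline{K_j(y',y'')}\,d\mu_w(y'') .
\]
Each $U_j$ is invariant along $\fh_j$. Multiply together the $U_j$ having the same subalgebra, and split each product into its conditional expectation on $\W$ and the remainder. After renaming, we obtain
\begin{equation}\label{eq:top}
\int_Z\Phi\,\psi\prod_jU_j\ne0,
\end{equation}
where $\psi\in L^\infty(\W)$, the $\fh_j$ are distinct, and $\E(U_j\mid\W)=0$ for all $j$.

Each $\fh_j$ contains some $\xi_i$. Suppose not. Since $F$ is good, $\Phi$ is then an $L^2$ limit of sums of products of bounded functions, each invariant along a vector outside $\fh_j$. For $j'\ne j$, the function $U_{j'}$ is invariant along a vector of $\fh_{j'}\setminus\fh_j$. So \eqref{eq:top} contradicts Lemma \ref{lem:indep}.

We may therefore write $\prod_jU_j=V_1\cdots V_k$, with $V_i$ invariant along $\xi_i$. Given $d$, remove $V_1,\ldots,V_k$ in turn by \eqref{eq:elim}. This is possible because the $u_i$ commute, so taking $\Delta_{u_i^a}$ preserves the invariance of the remaining factors. At each step $a$ may be chosen of arbitrarily large degree. We get $a_1,\ldots,a_k$ with $d<\deg a_1<\dots<\deg a_k$ such that the function $F'=\Delta_{u_k^{a_k}}\cdots\Delta_{u_1^{a_1}}F$ satisfies
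\[
\int_Z(F'\otimes\overline{F'})\,\psi'\ne0\qquad\text{for some }\psi'\in L^\infty(\W).
\]
Thus $\E(F'\mid\W)\ne0$. As $F'$ is good, it is detectable. Applying the definition to $F'$, with $\deg a_k$ in place of $d$, gives \eqref{eq:detect} for $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concat}]
By Proposition \ref{prop:detect}, \eqref{eq:detect} holds with $0<\deg a_1<\dots<\deg a_s$. If $s=0$, then $\int F\ne0$ and we are done. Otherwise, by \eqref{eq:measure}, the left hand side of \eqref{eq:detect} is a polynomial multiple average of $F$ and $\overline F$ for the commuting transformations $u_1,\ldots,u_k$ of $Y$. Its exponents are
\[
q_\omega=\sum_{j=1}^s\omega_ja_je_{i_j},\qquad\omega\in\{0,1\}^s,
\]
where $e_1,\ldots,e_k$ is the standard basis of $\Z^k$. If $j$ is the last index at which $\omega$ and $\omega'$ differ, then $q_\omega-q_{\omega'}$ has the same top degree part as $\pm a_je_{i_j}$. Theorem \ref{thm:DFKS} completes the proof.
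\end{proof}

\section{Proof of Theorem \ref{thm:pinsker}}\label{sec:pinsker}

We now work in the limit system $\widetilde X$ of the $\Z^D$-action $S$. The idea is easiest to see for the iterates $S_j^{n^2}$. The function $f(S_j^{(n+h)^2}x)$ is invariant under the twisted shift $(x,n)\mapsto(S_j^{-2(n+h)-1}x,n+1)$. A deterministic function can be built from such functions with $h$ as large as we like. A group containing the twisted shifts for two values of $h$ contains a power of $S_j$, so Theorem \ref{thm:concat} produces structure along the $S_j$. Once invariance under $S_j$ is known, the twist disappears and we obtain structure along $\sigma$.

Put $p_0=0$, let $d$ bound the degrees of the $p_j$, and write $p_j(n)=\sum_ic_{j,i}n^i$. Let $\mathcal R_t$ be the group of polynomials in $n,m_1,\ldots,m_t$ of total degree at most $d$ with coefficients in $\Z^D$. The semidirect product
\[
\Gamma_t=\{S^{R}\sigma^h:R\in\mathcal R_t,\ h\in\Z\},\qquad\sigma^{-1}S^{R(n)}\sigma=S^{R(n+1)},
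\]
is a finitely generated torsion-free nilpotent group acting on $\widetilde X_t$. The transformations $S^v$, $v\in\Z^D$, are central in it. For an integer affine form $b$ in $m_1,\ldots,m_t$, put
\[
\tau_{j,b}=S^{-p_j(n+b)}\,\sigma\,S^{p_j(n+b)}=\sigma S^{-\partial p_j(n+b)}\in\Gamma_t,
\]
where $\partial p(n)=p(n+1)-p(n)$.

Call $F\in L^\infty(\widetilde X_t)$ \textbf{remote} if there is a finite set $B$ of such forms for which $F$ is measurable with respect to
\[
\bigcap_{h_0\in\N}\ \bigvee\big\{\I(\tau_{j,b+h}):\ 0\le j\le\ell,\ b\in B,\ h\ge h_0\big\}.
\]
Here the invariant $\sigma$-algebras are taken in $\widetilde X_t$. If $F$ is remote and $v\in\Z^D$, then so are
\begin{equation}\label{eq:closed}
\Delta_{\sigma^{m_{t+1}}}F,\qquad\Delta_{S^{m_{t+1}v}}F,\qquad\E(F\mid\I(S^v)),
\end{equation}
the first two as functions on $\widetilde X_{t+1}$. Indeed, $\sigma^{-a}\tau_{j,b}\sigma^a=\tau_{j,a+b}$, while $S^v$ and $S^{m_{t+1}v}$ commute with all the $\tau_{j,b}$.

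\begin{prop}\label{prop:remote}
If $F$ is remote and nonzero, then $\nn F_{\sigma^{\times s}}>0$ for some $s$.
\end{prop}

\begin{proof}
Let $V$ be a subspace of $\Q^D$. We prove the assertion, simultaneously for all $t$, for the functions $F$ which are invariant under a finite index subgroup of $V\cap\Z^D$. We use downward induction on $\dim V$. The case $V=0$ is the proposition.

\smallskip
\emph{Step 1.} Let $C$ be the set of coefficients $c_{j,i}$ with $i\ge2$ and $c_{j,i}\notin V$. We check the hypothesis of Theorem \ref{thm:concat} for the group $\Gamma_t$ and the commuting elements $\sigma$ and $S^c$, $c\in C$.

Let $H$ be an isolated subgroup containing none of these elements. The group $L=\{R\in\mathcal R_t:S^R\in H\}$ consists of the integer points of a rational subspace. Let $\widehat V\subset\mathcal R_t$ be the group of polynomials with coefficients in $V$. By Lemma \ref{lem:new}(b), $F$ is invariant under a finite index subgroup of $\widehat V$. If $\widehat V\not\subset L$, then $F$ is itself invariant under an element outside $H$, and there is nothing to check.

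So assume $\widehat V\subset L$. Since $F$ is remote, it suffices to show that for each $j$ and $b$ only finitely many of the $\tau_{j,b+h}$ lie in $H$. Suppose that infinitely many do, and fix one of them, $\tau_{j,b+h_1}$. Then
\[
\partial p_j(n+b+h)-\partial p_j(n+b+h_1)\in L
\]
for infinitely many $h$. This expression is a polynomial in $h$, so all its coefficients lie in $L$.

Suppose that some $c_{j,i}$ with $i\ge2$ is not in $V$, and take the largest such $i$. The coefficient of $h^{i-1}$ is $ic_{j,i}$ modulo $\widehat V$. Hence $S^{c_{j,i}}\in H$, a contradiction. So all the $c_{j,i}$ with $i\ge2$ lie in $V$. As $p_j$ is purely nonlinear, $c_{j,1}\in V$ as well. Then $\partial p_j(n+b+h_1)\in\widehat V$, and therefore $\sigma\in H$. This is again a contradiction.

Theorem \ref{thm:concat} now gives
\begin{equation}\label{eq:box}
\nn F_{\sigma^{\times s},S^{v_1},\ldots,S^{v_e}}>0
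\end{equation}
for some $s\ge1$ and some $v_1,\ldots,v_e\in C$, with repetitions allowed.

\smallskip
\emph{Step 2.} If $e=0$ we are done; this includes the case $V=\Q^D$. Otherwise we show that $S^{v_e}$ can be removed from \eqref{eq:box} at the cost of increasing $s$. Put
\[
F'=\Delta_{\sigma^{m_{t+1}}}\cdots\Delta_{\sigma^{m_{t+s}}}\,\Delta_{S^{m_{t+s+1}v_1}}\cdots\Delta_{S^{m_{t+s+e-1}v_{e-1}}}F,\qquad F''=\E(F'\mid\I(S^{v_e})).
\]
By Lemma \ref{lem:new}(a), applied to $F'$ and to $F$,
\[
\|F''\|_2^2=\nn{F'}_{S^{v_e}}^2=\nn F^{2^{s+e}}_{\sigma^{\times s},S^{v_1},\ldots,S^{v_e}}>0 .
\]
By \eqref{eq:closed}, $F''$ is remote. It is invariant under a finite index subgroup of $(V+\Q v_e)\cap\Z^D$, and $v_e\notin V$. The induction hypothesis gives $\nn{F''}_{\sigma^{\times s'}}>0$ for some $s'$.

The function $F''$ is a limit of averages of the functions $F'\circ S^{hv_e}$, all of which have the same seminorm as $F'$. So $\nn{F'}_{\sigma^{\times s'}}>0$. By Lemma \ref{lem:new}(a) once more, this says that
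\[
\nn F_{\sigma^{\times(s+s')},S^{v_1},\ldots,S^{v_{e-1}}}>0 .
\]
Repeating this step $e$ times completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinsker}]
The system $\mathcal P$ is the factor of $(\widetilde X_0,\sigma)$ generated by the functions $f(S^{p_j(n+h)}x)$, with $0\le j\le\ell$ and $h\in\Z$. Such a function is invariant under $\tau_{j,h}$. By (F3), every function in $L^\infty(\Pi(\mathcal P))$ is therefore remote.

Let $F$ be such a function. By (F1), the function $F-\E(F\mid\Zi(\mathcal P))$ also belongs to $L^\infty(\Pi(\mathcal P))$. All of its Host--Kra seminorms vanish, so it is zero by Proposition \ref{prop:remote}.
\end{proof}

\section{Proof of Theorems \ref{thm:conv} and \ref{thm:rec}}\label{sec:main}

Write $\widetilde X^S$ for the system $(\widetilde X_0,\sigma)$ of the action $S$. For a function $F$ on any system, write $F^\sharp=\E(F\mid\Zi)$. By (F2), this does not change on passing to an extension.

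Let $\Omega$ be an extension of $\widetilde X^S$ and let $F\in L^\infty(\mathcal P)$. Theorem \ref{thm:pinsker} and (F2) give $\E(F\mid\Pi(\Omega))=F^\sharp$. Hence
\begin{equation}\label{eq:sharp}
\int_\Omega WF=\int_\Omega W^\sharp F^\sharp\qquad\text{for all }W\in L^\infty(\Pi(\Omega)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We may assume that all the functions are bounded by $1$. Regard the $T_i$ as generating an action of a free nilpotent group, and let $\widetilde X^T$ be the corresponding system $(\widetilde X_0,\sigma)$. Consider the monomials
\[
W=\prod_if_i(T_i^nx)\ \text{ on }\widetilde X^T,\qquad F=\prod_jg_j(S^{p_j(n)}x)\ \text{ on }\widetilde X^S .
\]
The coordinate $T_i^nx$ is a factor map from $\widetilde X^T$ onto $(X,T_i)$. So $W$ is measurable with respect to the Pinsker factor.

Fix $\delta\in(0,1)$. By Lemma \ref{lem:dual}(a), there are finite linear combinations $\chi$ and $\chi'$ of dual functions, on $\widetilde X^S$ and $\widetilde X^T$ respectively, with $\|F^\sharp-\chi\|_2\le\delta$ and $\|W^\sharp-\chi'\|_2\le\delta$. Let $\chi(x,n)$ and $\chi'(x,n)$ be the associated functions on $X\times\Z$. Let $A_N$ be the average \eqref{eq:avg}, and put
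\[
B_N(x)=\frac1N\sum_{n=1}^N\chi'(x,n)\chi(x,n).
\]
We claim that
\begin{equation}\label{eq:AB}
\limsup_{N\to\infty}\|A_N-B_N\|_1\le3\delta .
\end{equation}

Choose functions $\epsilon_N$ of modulus one with $\|A_N-B_N\|_1=\int\epsilon_N(A_N-B_N)\,d\mu$. For $x$ distributed according to $\mu$ and $n$ uniform in $[N]$, consider the law of
\[
\big((\gamma(n)x)_\gamma,\ (\gamma'(n)x)_{\gamma'},\ \epsilon_N(x)\big),
\]
where $\gamma$ and $\gamma'$ range over the polynomial sequences in the two acting groups. Pass to a subsequence along which the upper limit in \eqref{eq:AB} is attained and these laws converge. The limit $\Omega$ is a joining of $\widetilde X^S$, $\widetilde X^T$ and a circle coordinate $\epsilon$ on which the action is trivial.

Each coordinate $\gamma(n)x$ or $\gamma'(n)x$ has law $\mu$. So the averages of monomials converge to their integrals over $\Omega$, even though monomials are only measurable. By Lemma \ref{lem:dual}(b), the same holds when $\chi$ and $\chi'$ are included. Thus the upper limit equals $\int_\Omega\epsilon\,(WF-\chi'\chi)$. By (F1) and \eqref{eq:sharp} this is
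\[
\int_\Omega\epsilon\,(W^\sharp F^\sharp-\chi'\chi),
\]
whose absolute value is at most $3\delta$. This proves \eqref{eq:AB}.

By Lemma \ref{lem:dual}(c), the bounded sequence $B_N$ converges almost everywhere. Since $\delta$ is arbitrary, $A_N$ is a Cauchy sequence in $L^1$. Being bounded, it converges in $L^2$. If $r=1$ and $\E(f_1\mid\Zi(T_1))=0$, then $W^\sharp=0$ and we may take $\chi'=0$, so the limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Put $f=\E(1_A\mid\Zi(T))$. By Theorem \ref{thm:conv}, the limit exists and equals the Ces\`aro limit of the nonnegative sequence
\[
I(n)=\int1_A\cdot f\circ T^n\cdot\prod_j1_A\circ S^{p_j(n)}\,d\mu .
\]
If $T$ is weakly mixing, then $f=\mu(A)$ and the result follows from \eqref{eq:BL}.

In general $f>0$ almost everywhere on $A$. So for some $c>0$, the set $A'=A\cap\{f>c\}$ has positive measure. We use the uniform form of the polynomial Szemer\'edi theorem \cite{BHMP}: recurrence occurs within a number of steps, and on a set of a measure, which can be bounded in terms of the polynomials and of $\mu(A')$ alone. Apply it to the commuting transformations $S^{n^ic_{j,i}}$ and the exponents $t^i$. We get $M\in\N$ and $\delta>0$ such that for every $n$ there is $t(n)\in[M]$ with
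\[
\mu\Big(A'\cap\bigcap_jS^{-p_j(t(n)n)}A'\Big)\ge\delta .
\]
Since $\Zi(T)$ has discrete spectrum, the set of $n$ such that $\|f\circ T^{tn}-f\|_1\le c\delta/2$ for all $t\in[M]$ has positive lower density. For these $n$ we have $I(t(n)n)\ge c\delta/2$. The integers $t(n)n$ again form a set of positive lower density, so the limit is positive.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:class}]
By Theorems \ref{thm:conv} and \ref{thm:rec}, (a) implies (b) and (c). Suppose that (a) fails, so that $\chi(p_j(n))=cn$ for some $j$, some homomorphism $\chi$ and some $c\ne0$. Any transformation $S_1$ defines an action $S^v=S_1^{\chi(v)}$, for which $S^{p_j(n)}=S_1^{cn}$. Then (c) fails by \cite[Theorem 1.2]{KS}.

For (b), take from \cite{Au} zero entropy transformations $T_0,S_0$ for which the averages along $n,n$ diverge. On $X\times\Z/c\Z$, the usual tower construction gives $S_1$ with $S_1^c=S_0\times\mathrm{id}$. Take $T_1=T_0\times\mathrm{id}$, and $g_{j'}=1$ for $j'\ne j$.
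\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comb}]
Let $(Z,T)$ be the orbit closure of $w$, and let $\beta>0$ be the frequency of the symbol $1$. Let $S$ be the shift action on $X=(\{0,1\}\times Z)^{\Z^D}$, and put $x_0=(1_E(v),T^{\phi(v)}w)_{v\in\Z^D}$. Let $\mu$ be a limit of empirical measures of $x_0$ along cubes in which $E$ has positive density. Denote the coordinate of $x\in X$ at the origin by $(e(x),z(x))$, and put $A=\{x:e(x)=1\}$. Then $\mu(A)>0$.

As in the proof of Theorem \ref{thm:conv}, let $\Omega$ be a limit of the laws of $((\gamma(n)x)_\gamma,T^nz(x))$. By unique ergodicity, it is a joining of $\widetilde X^S$ with $Z$. Apply \eqref{eq:sharp} with $W(z)=z(0)$ and $F=1_A(x)\prod_j1_A(S^{p_j(n)}x)$. Since $W^\sharp=\beta$, we get $\int WF=\beta\int F$, which is positive by \eqref{eq:BL}. So for some $n\in\N$ the open set
\[
\Big\{x\in A\cap\bigcap_jS^{-p_j(n)}A:\ z(x)(n)=1\Big\}
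\]
has positive measure. It therefore contains a translate $S^vx_0$, and this pair $v,n$ is as required.
\end{proof}

\appendix
\section{}

We record the properties of dual functions used in Section \ref{sec:main}. Let $G$ and $(\widetilde X_0,\sigma)$ be as in Section \ref{sec:prelim}. Let $s\ge2$, and for $\omega\in\{0,1\}^s\setminus\{0\}$ let $P_\omega$ be a monomial on $\widetilde X_0$ whose factors take values in $[0,1]$. Put
\[
\chi_H=\frac1{H^s}\sum_{\bh\in[H]^s}\prod_{\omega\ne0}P_\omega\circ\sigma^{\omega\cdot\bh}.
\]
As $H\to\infty$, these functions converge in $L^2(\widetilde X_0)$ to a function $\chi$, which we call a \textbf{dual function}.

A monomial can also be read as a function of $(x,n)\in X\times\Z$. By Walsh's theorem, for each $n$ the functions $\chi_H(\cdot,n)$ converge in $L^2(\mu)$. We denote the limit by $\chi(\cdot,n)$.

\begin{lemma}\label{lem:dual}
The following hold.
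\begin{enumerate}
\item[(a)] Dual functions span a dense subspace of $L^2(\Zi(\widetilde X_0))$.
\item[(b)] $\displaystyle\lim_{H\to\infty}\lim_{N\to\infty}\frac1N\sum_{n=1}^N\|\chi(\cdot,n)-\chi_H(\cdot,n)\|_2^2=0$.
\item[(c)] If $\chi$ and $\chi'$ are dual functions for two possibly unrelated nilpotent actions on $X$, then $\frac1N\sum_{n=1}^N\chi(x,n)\chi'(x,n)$ converges for almost every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
With arbitrary bounded functions in place of the $P_\omega$, part (a) is a basic property of the Host--Kra factors \cite[Chapter 9]{HK}. Our version follows by approximation. For (b), expand the square. By \eqref{eq:fubini}, the four resulting terms converge to the same limit, with cancelling signs.

For (c), choose a sequence of values of $H$ along which $\chi_H(x,n)\to\chi(x,n)$ for almost every $x$ and all $n$. Fix such an $x$ and $\eta>0$. The forms $\bh\mapsto\omega\cdot\bh$ are pairwise linearly independent. By the generalized von Neumann inequality, for $|n|\le H$ the average $\chi_H(x,n)$ is therefore controlled by a Gowers norm of each sequence $P_\omega(x,\cdot)$ on $[-H,(s+1)H]$.

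By the arithmetic regularity lemma \cite{GT,GTZ}, each of these sequences is, up to an arbitrarily small error in that norm, a polynomial nilsequence with values in $[0,1]$ whose complexity is bounded independently of $H$. Consequently, for $|n|\le H$, the sequence $\chi_H(x,n)$ is within $\eta$ of an average of polynomial nilsequences of complexity at most $M=M(\eta,s)$.

These nilsequences lie in a family $\mathcal N$ of nilsequences which is compact for pointwise convergence. Indeed, there are finitely many nilmanifolds of bounded complexity, the functions on them are uniformly Lipschitz, and the coefficients of a polynomial sequence can be reduced to a compact set modulo the lattice. Passing to a weak limit of the averaging measures, we find a probability measure $\nu$ on $\mathcal N$ with
\[
\sup_{n\in\Z}\Big|\chi(x,n)-\int_{\mathcal N}\psi(n)\,d\nu(\psi)\Big|\le\eta .
\]
The same holds for $\chi'$. A product of two polynomial nilsequences has a Ces\`aro limit \cite{Le05}. Part (c) follows by dominated convergence, on letting $\eta\to0$.
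\end{proof}

\end{document}
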